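\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Sweeping at arbitrary time delays: a selection rule for Navier--Stokes correlation functions and a counterexample to the $p^2|t|$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time dependence of Eulerian $n$-point functions at large wave-numbers for the forced three-dimensional Navier--Stokes equation, without any closure. For stationary weak solutions and every configuration of times, we prove a selection rule: up to an explicit error, only modes whose relative Doppler shifts add up to zero are correlated. The constants do not depend on the viscosity or on the delays. Under three non-degeneracy conditions on the statistics, it follows that the sweeping law holds uniformly in all the delays, so that small-scale correlations never revive. We also show that the long-delay law $\exp(-Dp^2|t|)$, obtained from the non-perturbative renormalization group as an exact asymptotics, does not follow from the symmetries used to derive it. In an exact stationary state with Gaussian white-in-time forcing, the velocity response function exceeds $\exp[-(Cp^{5/3}+C_0\nu p^2)t]$ somewhere in every octave of large wave-numbers, at all long times. This state is not isotropic. An isotropic state gives the same failure for a passive scalar.
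\end{abstract}

\maketitle

\section{Introduction}

The decay in time of small-scale Eulerian correlations is governed by a kinematic effect. Large eddies carry the small ones past the observer before these have had time to change \cite{Kraichnan,Tennekes}. Modelling the large eddies by a uniform Gaussian velocity, Kraichnan found that a Fourier mode of wave-number $p$ decorrelates as a Gaussian of $pt$. Quasi-Lagrangian variables remove this random sweeping \cite{BL}, but the Eulerian functions themselves are much harder to obtain from the Navier--Stokes (NS) equation.

Tarpin, Canet and Wschebor (TCW) \cite{TCW} addressed all $n$-point correlation and response functions with the non-perturbative renormalization group. They combined the Ward identities of two time-gauged symmetries with an expansion at large wave-numbers, and obtained
\begin{equation}\label{eq:TCW}
\log G^{(n)}\simeq
\begin{cases}
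-\alpha\,\big|\sum_i t_ip_i\big|^2 & \text{at small delays},\\[2pt]
-D\,|t|\,\big|\sum_{i<n}p_i\big|^2 & \text{at large, equal delays}.
\end{cases}
\end{equation}
The constants $\alpha$ and $D$ are set by the large scales, not by the viscosity. The error is stated to be $O(pL)$, where $L$ is the integral scale. Gorbunova \emph{et al.} \cite{Gorbunova} confirmed the first regime numerically for $n=2,3$ but could not resolve the second. They also recovered both regimes heuristically, assuming a Gaussian displacement independent of the small scales. The closure has since been applied to scalars \cite{PC} and reviewed in \cite{Canet}. Recent calculations treat scalars in synthetic flows, with a short-memory closure \cite{WH} or with white-in-time advection plus uniform sweeping \cite{MWH}.

On the rigorous side, Isett \cite{Isett} controlled H\"older solutions of the Euler equation along the coarse-grained flow, on the time scale of the local eddy turnover. We know of no rigorous estimate of inertial-range correlations at longer delays, and of no rigorous test of the second line of (\ref{eq:TCW}).

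This paper contains two results on these delays. The first is an inequality for all $n$-point velocity correlations at all times (Theorem~\ref{th:rule}). Its proof never integrates the dynamics across a delay. It shifts all the times together and uses stationarity. It yields a sweeping law that is uniform in the delays (Theorem~\ref{th:uniform}). The second is a lower bound on a response function in an exact stationary state (Theorem~\ref{th:counter}), which contradicts the exponent 2 of $p$ in (\ref{eq:TCW}).

The inequalities and the counterexample require no scaling assumption. Theorem~\ref{th:uniform} is conditional on statistical hypotheses that we do not derive from the NS equation. Our upper bounds at long delays are at best algebraic in the wave-number, and the counterexample has no cascade. The true decay rate in isotropic turbulence therefore remains open.

Several ingredients are borrowed. The small-delay formula is the local Taylor hypothesis \cite{Tennekes,PL}, and our local bounds are commutator estimates in the manner of \cite{CET,Isett}. Exact two-time balance equations appear in \cite{Hill}. The selection rule is an analogue of the localization principle for H-measures \cite{Tartar} and of velocity averaging \cite{GLPS}. The lower bound uses the idea behind the uncertainty principles of Hardy and Morgan \cite{HM}. A different mechanism for slow decay at finite wave-number, the diffusion cascade, is known in fluctuating hydrodynamics \cite{Delacretaz}.

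Section~\ref{sec:NS} fixes the setting and Sec.~\ref{sec:local} states the local bounds. The selection rule is given in Sec.~\ref{sec:rule}. It is applied to 2-point functions in Sec.~\ref{sec:two}, which also contains the counterexample, and to generic correlation functions in Sec.~\ref{sec:generic}. The longer proofs are in the appendices.

\section{Navier--Stokes equation and correlation functions}
\label{sec:NS}

Let $v(t,x)$ be a random divergence-free field in a periodic box of any size. We assume that it is stationary in time and solves
\begin{equation}\label{eq:NS}
\partial_tv+\nabla\cdot(v\otimes v)+\nabla P=\nu\Delta v+\partial_tF,\qquad \nu\ge0,
\end{equation}
in the sense of distributions. Its paths are weakly continuous in $L^2$, and its energy has finite moments of all orders. Brackets denote the average over the ensemble and the box, and $\|\cdot\|_q$ is the associated norm.

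The integrated force $F$ is divergence-free, continuous in time, and contains only wave-numbers at most $1/L$. For every $q<\infty$ it satisfies
\begin{equation}\label{eq:F}
\|F(t+s)-F(t)\|_q\le C_q\sqrt{\varepsilon s},\qquad 0\le s\le (L^2/\varepsilon)^{1/3}.
\end{equation}
This covers Gaussian white-in-time forcing with zero spatial mean and injection rate $\varepsilon$, for which stationary solutions exist at every $\nu>0$ \cite{FG}. Gaussianity, isotropy and uniqueness are not needed. By (\ref{eq:NS}), the increments of $F$ are functionals of $v$, so they are jointly stationary with it.

Fix $n\ge2$ smooth filters $\chi_i:\mathbb R^3\to\mathbb C^3$ supported in $\frac12\le|q|\le2$. For $k>4/L$, define
\begin{equation}
w_i(t,x)=\sum_p\chi_i(p/k)\cdot\hat v(t,p)\,e^{ip\cdot x},\qquad
G(t_1,\dots,t_n)=\Big\langle\prod_{i=1}^n w_i(t_i,x)\Big\rangle .
\end{equation}
Thus $G$ is the $n$-point velocity correlation summed against $\prod_i\chi_i(p_i/k)$. For a homogeneous ensemble it is the connected function, provided the supports exclude vanishing partial sums of wave-vectors. We take $t_1=0$ and write $T=\max_i|t_i|$. Unless stated otherwise, $C$ denotes constants that depend only on $n$ and the filters.

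\section{Galilean invariance and local bounds}
\label{sec:local}

Let $U$ be the field $v$ filtered with a fixed smooth radial symbol, equal to one for $|p|\le k/4$ and to zero for $|p|\ge k/2$. White noise makes $U$ rough in time, so we remove its fastest part. With $\tau=(\varepsilon k^2)^{-1/3}$, set
\begin{equation}
R(t)=F(t)-\frac1\tau\int_{t-\tau}^tF(s)\,ds,\qquad u=U-R,\qquad
b=\frac{F(t)-F(t-\tau)}{\tau}-U\cdot\nabla R .
\end{equation}
The field $u$ is our sweeping velocity. It is stationary, divergence-free and locally Lipschitz in time. The local amplitude of the eddies of size $1/k$ is measured by
\begin{equation}
m(t,x)^2=\min_{c\in\mathbb R^3}\int_{\mathbb R^3}\frac{k^3\,|v(t,x+y)-c|^2}{(1+k|y|)^4}\,dy,
\qquad
\mu=m+\nu k+|R|+\frac{|\nabla R|}{k}+\sqrt{\frac{|b|}{k}} .
\end{equation}

These amplitudes have the expected sizes. Suppose that $q\ge2$ and $\|v(x+y)-v(x)\|_q\le A|y|^h$ with $0<h<1/2$. Choosing $c=v(x)$ and using Minkowski's inequality gives $\|m\|_q\le C_hAk^{-h}$. So $\|m\|_q^q$ plays the role of the structure function of order $q$ at scale $1/k$. By (\ref{eq:F}) and Bernstein's inequality, the last three terms of $\mu$ have norms $O((\varepsilon/k)^{1/3})$ whenever $\|v\|_q\le kL(\varepsilon/k)^{1/3}$. In the inertial range, $\nu k\le(\varepsilon/k)^{1/3}$ as well.

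Galilean invariance lets us subtract from $v$ a different constant at each point. This gives the following bounds, proved in Appendix~\ref{app:local}. In the lemma and in the appendices \ref{app:local}--\ref{app:small}, lengths and times are multiplied by $k$, so that $k=1$.

\begin{lemma}\label{lem:local}
For each realization, all $x,z$ and almost all $t$,
\begin{align}
&|w_i|+|\nabla w_i|+|\nabla U|\le Cm, && |u-U|+|\nabla u|\le C\mu,\label{eq:L1}\\
&|(\partial_t+U\cdot\nabla)w_i|\le Cm(m+\nu), && |(\partial_t+u\cdot\nabla)u|\le C\mu^2,\label{eq:L2}\\
&m(x+z)\le(1+|z|)^2m(x), && |U(x+z)-U(x)|\le C(1+|z|)^3m(x).\label{eq:L3}
\end{align}
Moreover, $\|u-v\|_2\le C\|\mu\|_2$.
\end{lemma}

\section{Selection rule for generic correlation functions}
\label{sec:rule}

For given times and any $\eta>0$, define
\begin{equation}\label{eq:V}
V_i=u(t_i,x)-u(t_1,x),\qquad N=\Big(\eta^2+\sum_i|V_i|^2\Big)^{1/2},\qquad e_i=V_i/N .
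\end{equation}
Write $\bar m=\sum_im(t_i,x)$ and $\bar\mu=\sum_i\mu(t_i,x)$, and set
\begin{equation}
\varrho=\frac{\bar\mu+\eta}{N},\qquad
\mathcal D_\eta=\av{\bar m^n(\varrho+\varrho^2)},\qquad
\mathcal D=\inf_{\eta>0}\mathcal D_\eta .
\end{equation}
The quantity $\mathcal D$ involves only amplitudes, not the phases of the small-scale modes. It is small compared with $\|m\|_n^n$ when the velocity at $x$ has changed by much more than the amplitude of the small eddies.

\begin{theorem}[Selection rule]\label{th:rule}
For every solution as in Sec.~\ref{sec:NS}, all times $t_i$, all $\eta>0$ and all $\sigma\ge0$,
\begin{equation}\label{eq:rule}
\Big|G(t_1,\dots,t_n)-\Big\langle\prod_iw_i\big(t_i,x+\sigma e_i/k\big)\Big\rangle\Big|
\le C(1+\sigma)^{2n+4}\,\mathcal D_\eta .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:rule}. To see what the theorem says, expand the fields in Fourier modes. The displacements multiply the term with wave-vectors $p_1,\dots,p_n$ by $e^{i\sigma\Omega}$, where
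\begin{equation}
\Omega=\frac1{kN}\sum_ip_i\cdot\big[u(t_i,x)-u(t_1,x)\big].
\end{equation}
An average that does not depend on $\sigma$ can only come from $\Omega=0$. The correlation is therefore carried by modes whose relative Doppler shifts cancel.

To bound this resonant part, we average along lines. For $M\ge1$, let
\begin{equation}
\mathcal N_M=\Big\langle\sup_{e}\Big|\frac1M\int_0^M\prod_iw_i\big(t_i,x+\sigma e_i/k\big)\,d\sigma\Big|\Big\rangle .
\end{equation}
The supremum runs over all vectors $e_i$ with $e_1=0$, $\frac12\le\sum_i|e_i|^2\le1$, and $e_i=e_j$ whenever $t_i=t_j$.

\begin{corollary}\label{cor:long}
For all times and all $M\ge1$,
\begin{equation}\label{eq:long}
|G(t_1,\dots,t_n)|\le\mathcal N_M+CM^{2n+4}\,\mathcal D .
\end{equation}
\end{corollary}

\begin{proof}
Average (\ref{eq:rule}) over $\sigma\in[0,M]$. Where $\sum|V_i|^2\ge\eta^2$, the vectors (\ref{eq:V}) are admissible in the supremum. Elsewhere $\varrho\ge1/\sqrt2$, and by (\ref{eq:L1}) and (\ref{eq:L3}) the product is at most $CM^{2n}\bar m^n\varrho$. Taking the infimum over $\eta$ gives the result.
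\end{proof}

Suppose that only two times occur, as in the long-delay solution of TCW. Let $A$ be the product of the $j$ fields at time $0$, and $B$ the product of the others. H\"older's inequality gives
\begin{equation}\label{eq:star}
\mathcal N_M\le\|A\|_{n/j}\,\|B^*_M\|_{n/(n-j)},\qquad
B_M^*(x)=\sup_{M/\sqrt{2n}\,\le\,k|z|\,\le\,M}\Big|\int_0^1B(x+sz)\,ds\Big| .
\end{equation}
The right-hand side is an equal-time statistic. It is small when the small-scale field is not coherent along any long straight segment.

\section{Results for the 2-point functions}
\label{sec:two}

\subsection{Correlation function at large time delays}

Let $w$ be one filtered field and $G^{(2)}(t)=\av{\overline{w(0,x)}\,w(t,x)}$. Here the delay enters the bound only through the increment $Z=v(t,x)-v(0,x)$ seen by a single fixed probe.

\begin{corollary}\label{cor:two}
For all $t$ and all $M\ge1$,
\begin{equation}\label{eq:two}
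|G^{(2)}(t)|\le\|w\|_2\,\|w_M^*\|_2+CM^8\,\|\mu\|_4^{5/2}\av{|Z|^{-2}}^{1/4}.
\end{equation}
\end{corollary}

\begin{proof}
Put $\delta=\|\mu\|_4$ and $I=\av{|Z|^{-2}}^{1/2}$. If $\delta I>1$, the bound follows from $|G^{(2)}|\le C\delta^2$. Otherwise, note that
\[
\varrho+\varrho^2\le C\big(\eta/N+\bar\mu/\eta+\bar\mu^2/\eta^2\big).
\]
The function $z\mapsto\eta/\sqrt{\eta^2+z^2}$ is at most $\eta/z$ and has Lipschitz constant at most $1/\eta$. Since $\|V_2-Z\|_2\le C\delta$ by Lemma~\ref{lem:local}, we get $\|\eta/N\|_2\le\eta I+C\delta/\eta$. H\"older's inequality then gives
\[
\mathcal D_\eta\le C\delta^2\big(\eta I+\delta/\eta+\delta^2/\eta^2\big).
\]
Choose $\eta=\sqrt{\delta/I}$, which is at least $\delta$, and apply (\ref{eq:long}) and (\ref{eq:star}).
\end{proof}

For example, assume the following with constants independent of $\nu$:
\[
\|w\|_2^2\gtrsim u_{\rm rms}^2(kL)^{-\zeta_2},\qquad
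\|\mu\|_4\lesssim u_{\rm rms}(kL)^{-\zeta_4/4},\qquad
\|w_M^*\|_2\lesssim M^{-s}\|w\|_2\quad(s>0).
\]
Assume also that the probability density of $Z$ is $O(u_{\rm rms}^{-3})$ for $t\ge t_0$, so that $\av{|Z|^{-2}}\lesssim u_{\rm rms}^{-2}$. If $5\zeta_4/8>\zeta_2$, optimizing over $M$ gives
\begin{equation}
\sup_{t\ge t_0}\frac{|G^{(2)}(t)|}{G^{(2)}(0)}\lesssim(kL)^{-\frac{s}{s+8}\left(\frac58\zeta_4-\zeta_2\right)} .
\end{equation}
The condition on the exponents holds for the Kolmogorov values and for the measured ones, $\zeta_2\approx0.70$ and $\zeta_4\approx1.28$ \cite{Frisch}. We have not tried to optimize the powers of $M$.

\subsection{Response function in an exact stationary state}

We now test the much faster decay predicted by (\ref{eq:TCW}). We work in $\mathbb R^3$ and allow an optional friction $-\gamma v$, with $\gamma\ge0$, on the right-hand side of (\ref{eq:NS}). Put $\Gamma=\gamma+\nu/L^2$ and assume $\Gamma>0$. Consider two homogeneous Gaussian forces, white in time and supported on $|q|=1/L$.

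The \emph{planar} force is $F=(\partial_2\Psi,-\partial_1\Psi,0)$. Here $\Psi(t,x_1,x_2)$ is a Wiener process in time whose spatial covariance is proportional to $J_0(r/L)$. The \emph{helical} force is isotropic and satisfies $\nabla\times F=F/L$.

In both cases, let $v$ be the stationary solution of $\partial_tv=-\Gamma v+\partial_tF$. Then $\Delta v=-v/L^2$. Also, $v\cdot\nabla v$ is a gradient: the vorticity is proportional to the stream function in the planar case, and to $v$ in the helical case. So $v$ solves the NS equation exactly, whatever its amplitude. It is Gaussian, with covariance $e^{-\Gamma|t|}K(x)$. The tensor $K$ decays as $|x|^{-1/2}$ in the horizontal plane for the planar state, and as $|x|^{-1}$ for the helical state.

In the planar state, a vertical perturbation independent of $x_3$ obeys exactly
\begin{equation}\label{eq:passive}
\partial_tv_3+v\cdot\nabla v_3=\nu\Delta v_3-\gamma v_3 .
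\end{equation}
The $33$ component of the velocity response function at a horizontal wave-vector $p$ is therefore
\begin{equation}\label{eq:resp}
\mathcal R(t,p)=e^{-\gamma t}\,\E\,e^{-ip\cdot X_t},\qquad dX_t=v(t,X_t)\,dt+\sqrt{2\nu}\,dW_t,\quad X_0=0,
\end{equation}
where $W$ is an independent Brownian motion. In the helical state, (\ref{eq:resp}) is the mean Green function of a passive scalar obeying (\ref{eq:passive}).

\begin{theorem}\label{th:counter}
In the planar state, for every horizontal unit vector $\hat p$, every $k\ge1/L$ and every $t>0$,
\begin{equation}\label{eq:lower}
\max_{k\le p\le2k}|\mathcal R(t,p\hat p)|\ \ge\
\exp\Big\{-\big[C_1(kL)^{5/3}\,\Gamma+C_0\,\nu k^2\big]\max(t,\Gamma^{-1})\Big\}.
\end{equation}
The constant $C_0$ is absolute, and $C_1$ depends only on $u_{\rm rms}/(\Gamma L)$. In the helical state the same bound holds in every direction, with $5/3$ replaced by any exponent larger than $3/2$, on which $C_1$ then also depends.
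\end{theorem}

The proof is in Appendix~\ref{app:counter}. Suppose that $|\mathcal R|\le\exp[-Dp^2t+o(p^2)]$ as $p\to\infty$, at some $t\ge1/\Gamma$. Then (\ref{eq:lower}) forces $D\le C_0\nu$. This holds without friction and at any Reynolds number, so there is no eddy contribution of order $p^2$.

With fixed friction and forcing, (\ref{eq:lower}) is uniform as $\nu\to0$. The failure then occurs at wave-numbers where viscosity plays no role. Since the bound is linear in $t$, taking $t\to\infty$ first does not restore the law. At a fixed short delay and small $\nu$, the bound likewise excludes the first line of (\ref{eq:TCW}) as a large-$p$ asymptotics.

Both time-gauged symmetries used by TCW are present for the planar force, and their derivation uses isotropy in the final angular average. These symmetries and the large-wave-number expansion therefore do not imply (\ref{eq:TCW}). The proof indicates what is lost when the large eddies are treated as a uniform velocity. To travel far, a particle must meet large velocities in many distant eddies. The law of $X_t$ thus has thinner tails than a Gaussian, apart from molecular diffusion, and its Fourier transform cannot decay as fast as a Gaussian.

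\section{Time dependence of generic correlation functions}
\label{sec:generic}

We return to the general solutions of Sec.~\ref{sec:NS}.

\subsection{Small time delays}

Sweeping the field at time zero with its own local velocity gives
\begin{equation}\label{eq:sw}
G_{\rm sw}=\Big\langle\prod_iw_i\big(0,x-t_iu(0,x)\big)\Big\rangle
=\sum_{p_1,\dots,p_n}\Big\langle e^{-iu(0,x)\cdot\sum_it_ip_i}\prod_i\chi_i(p_i/k)\cdot\hat v(0,p_i)\,e^{ip_i\cdot x}\Big\rangle .
\end{equation}
The times enter only through $\sum_it_ip_i$, as in (\ref{eq:TCW}). The Gaussian of TCW is recovered if $u(0,x)$ is Gaussian, isotropic and independent of the small-scale modes. None of these properties is assumed here.

Let $r=(2n+3)(n+2)$ and $u_*=\|\,|u|+\mu\,\|_r$, which is a velocity scale of the large eddies.

\begin{proposition}\label{prop:small}
For all times,
\begin{equation}\label{eq:small}
|G-G_{\rm sw}|\le CkT\,(1+ku_*T)^{2n+3}\,\|m\|_{n+2}^n\,\|\mu\|_{n+2}.
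\end{equation}
\end{proposition}

This is proved in Appendix~\ref{app:small}. It is useful only up to a slowly growing multiple of the sweeping time $1/(ku_*)$.

\subsection{Arbitrary time delays}

The selection rule covers all the remaining delays. Consider a sequence of solutions and wave-numbers with $kL\to\infty$. The viscosity may vary along the sequence. Set
\begin{equation}
S_n=\|m\|_n^n,\qquad
\Delta_k=\frac{\|m\|_{n+2}^n\,\|\mu\|_{n+2}}{u_*\,S_n},\qquad
Q=\Delta_k^{-1/(2n+5)} .
\end{equation}

\begin{theorem}[Uniform sweeping law]\label{th:uniform}
Assume that along the sequence
\begin{itemize}
\item[(H1)] $\Delta_k\to0$;
\item[(H2)] $\lim_{M\to\infty}\limsup\,\sup_{ku_*T>Q}\,\mathcal N_M/S_n=0$;
\item[(H3)] $\sup_{ku_*T>Q}\,\mathcal D/S_n\to0$.
\end{itemize}
Then $Q\to\infty$ and
\begin{equation}
\sup_{t_2,\dots,t_n\in\mathbb R}\ \frac{\big|G-\mathbf 1_{\{ku_*T\le Q\}}\,G_{\rm sw}\big|}{S_n}\ \longrightarrow\ 0 .
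\end{equation}
The same holds if the hypotheses and the conclusion are restricted to any class of time configurations.
\end{theorem}

\begin{proof}
For $ku_*T\le Q$, Eq.~(\ref{eq:small}) bounds the ratio by $C(1+Q)^{2n+4}\Delta_k=O(1/Q)$. For $ku_*T>Q$, use (\ref{eq:long}). Take the limit along the sequence at fixed $M$, and then let $M\to\infty$.
\end{proof}

Condition (H1) concerns equal times. With power-law scaling of $\|m\|_q$ and $\|\mu\|_{n+2}$, it reads $\frac{n+1}{n+2}\zeta_{n+2}>\zeta_n$, which leaves room for intermittency.

Condition (H2) is a law of large numbers along straight lines, expected for filters that exclude vanishing partial sums. For two-time functions it follows from an equal-time condition, by (\ref{eq:star}).

Condition (H3) says that, after many sweeping times, the velocity at a point has changed by much more than the small-scale amplitude. A heuristic Kolmogorov estimate gives $\mathcal D/S_n\sim[k\min(u_*T,L)]^{-1/3}$.

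Conditions of the last two kinds cannot be avoided. A time-periodic flow with a random phase has periodic correlations, because its velocity recurs. In the forced Euler flow $v=(a(t),0,h(x_2))$, the small scales never decorrelate, because they are invariant along the sweeping direction.

\section{Conclusion and perspectives}

We have obtained an inequality that constrains every $n$-point velocity correlation at every configuration of times, directly from the NS equation and uniformly in the viscosity. Under (H1)--(H3), sweeping accounts for the whole leading-order time dependence at large wave-numbers, and no later regime has an amplitude comparable to the structure function. Every term in (\ref{eq:long}) and (\ref{eq:two}) can be measured in a simulation.

We have also shown that the $p^2|t|$ law fails in an exact NS state that has the symmetries from which the law was derived. In that state, the non-viscous part of the decay rate is $O(p^{5/3})$ somewhere in every octave.

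Two questions remain. One is to derive (H2) and (H3) from the randomness of the forcing. The other is to find the actual decay rate at long delays in isotropic turbulence. Theorem~\ref{th:counter} suggests that this requires the spatial structure of the large eddies, which vertices at zero wave-number do not contain.

\appendix

\section{Proof of the local bounds}
\label{app:local}

Regard $v$ as a periodic field on $\mathbb R^3$, and let $c(x)$ be the minimizer in the definition of $m(x)$. For any Schwartz kernel $\phi$, the Cauchy--Schwarz inequality gives
\[
\Big|\phi*v(x)-c(x)\int\phi\Big|\le C_\phi\,m(x).
\]
This proves (\ref{eq:L1}), together with $|U(x)-c(x)|\le Cm$ and $|\Delta w_i|+|\Delta U|\le Cm$.

Since $1+|y|\le(1+|y-z|)(1+|z|)$, shifting the weight gives the first bound in (\ref{eq:L3}). Integrating $\nabla U$ along a segment gives the second. It follows that $\int_{|y|\le1}|v-U|^2(x+y)\,dy\le Cm(x)^2$. Averaging over $x$ gives $\|v-U\|_2\le C\|m\|_2$, and hence $\|u-v\|_2\le C\|\mu\|_2$.

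Let $\phi$ be the kernel of $w_i$ or of $U$, and let $\mathbb P$ be the Leray projector. For every constant $c$, incompressibility and (\ref{eq:NS}) give
\begin{equation}
\partial_t\,\phi*(v-F)+c\cdot\nabla\,\phi*v=-\mathcal K*\big[(v-c)\otimes(v-c)\big]+\nu\Delta\,\phi*v ,
\end{equation}
where $\mathcal K$ is the kernel of $\phi*\mathbb P\nabla\cdot$. Its symbol is a smooth compactly supported function times a function that is homogeneous of degree one and smooth away from the origin. A dyadic decomposition therefore gives
\[
|\mathcal K(y)|\le C\sum_{j\le0}2^{4j}(1+2^j|y|)^{-5}\le C(1+|y|)^{-4}.
\]

Evaluate the identity at $x$ with $c=c(x)$. The right-hand side is at most $Cm(m+\nu)$, and replacing $c$ by $U(x)$ on the left costs $Cm^2$. Since $\phi*F$ vanishes for $w_i$ and equals $F$ for $U$, we obtain the first bound in (\ref{eq:L2}), and also
\[
|\partial_t(U-F)+U\cdot\nabla U|\le Cm(m+\nu).
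\]
The second bound in (\ref{eq:L2}) follows from
\[
(\partial_t+u\cdot\nabla)u=\big[\partial_t(U-F)+U\cdot\nabla U\big]+b-R\cdot\nabla u .
\]

At fixed $k$ and box size, $w_i$ and $u$ are trigonometric polynomials whose coefficients are locally Lipschitz in time. The fields $m$ and $U$ are bounded by a multiple of the $L^2$ norm of $v$. With (\ref{eq:F}), this shows that all the moments used below are finite.

\section{Proof of the selection rule}
\label{app:rule}

Replace every $t_i$ by $t_i+s$, so that $V_i$, $N$ and $e_i$ become functions of $(s,x)$. Write $u_i=u(t_i+s,x)$ and
\[
y_i=x+\sigma e_i,\qquad \Pi=\prod_iw_i(t_i+s,y_i),\qquad
\mathsf D=\partial_s+u_1\cdot\nabla_x,\qquad \Lambda=1+\sigma .
\]
With $a_i=(\partial_s+u_i\cdot\nabla)u_i$, we have
\[
\mathsf DV_i=a_i-a_1-V_i\cdot\nabla u_i .
\]
Only velocity differences appear here. Lemma~\ref{lem:local} gives $|\mathsf DV_i|\le C\bar\mu(\bar\mu+N)$, and hence
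\begin{equation}\label{eq:De}
|\mathsf De_i|+|\mathsf DN|/N\le C\bar\mu(1+\varrho).
\end{equation}

Since $\mathsf Dy_i=u_i-V_i+\sigma\mathsf De_i$, the chain rule gives
\[
\mathsf D\big[w_i(t_i+s,y_i)\big]=-V_i\cdot\nabla w_i+r_i ,
\]
where
\begin{equation}
r_i=(\partial_t+U\cdot\nabla)w_i+\big[u_i-U+\sigma\mathsf De_i\big]\cdot\nabla w_i .
\end{equation}
In this expression $w_i$ and $U$ are evaluated at $(t_i+s,y_i)$.

As $|y_i-x|\le\sigma$, Lemma~\ref{lem:local} gives, at these points,
\[
|w_i|+|\nabla w_i|\le C\Lambda^2\bar m,\qquad
|(\partial_t+U\cdot\nabla)w_i|\le C\Lambda^4\bar m\bar\mu,\qquad
|u_i-U|\le C\Lambda^3\bar\mu .
\]
Together with (\ref{eq:De}), this yields $|r_i|\le C\Lambda^5\bar m\bar\mu(1+\varrho)$.

Because $V_i=Ne_i$, we have $\mathsf D\Pi=-N\partial_\sigma\Pi+\sum_ir_i\prod_{j\ne i}w_j$. Dividing by $N$ gives the exact identity
\begin{equation}\label{eq:identity}
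\partial_\sigma\Pi=-\mathsf D\Big(\frac\Pi N\Big)-\Pi\,\frac{\mathsf DN}{N^2}+\frac1N\sum_ir_i\prod_{j\ne i}w_j .
\end{equation}
The last two terms are bounded by $C\Lambda^{2n+3}\bar m^n(\varrho+\varrho^2)$.

Since $u_1$ is divergence-free, the box average of $\mathsf D(\Pi/N)$ is the $s$-derivative of the box average of $\Pi/N$. The latter is an integrable, absolutely continuous, stationary process. Its derivative is integrable by (\ref{eq:identity}), so the mean of this derivative over the ensemble and over $s\in[0,1]$ vanishes. Neither $\av\Pi$ nor $\mathcal D_\eta$ depends on $s$. Hence
\[
|\partial_\sigma\av\Pi|\le C\Lambda^{2n+3}\,\mathcal D_\eta .
\]
Integrating in $\sigma$, with $\av\Pi=G$ at $\sigma=0$, proves (\ref{eq:rule}).

\section{Proof of the small-delay estimate}
\label{app:small}

For $0\le\lambda\le1$, put $y_i=x-(1-\lambda)t_iu(0,x)$ and $H(\lambda)=\av{\prod_iw_i(\lambda t_i,y_i)}$. Then $H(0)=G_{\rm sw}$ and $H(1)=G$. We have
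\[
\frac{d}{d\lambda}w_i(\lambda t_i,y_i)
=t_i\Big\{(\partial_t+U\cdot\nabla)w_i+\big[u(0,x)-U(\lambda t_i,y_i)\big]\cdot\nabla w_i\Big\}.
\]
Let $\Lambda=1+T|u(0,x)|$. By Lemma~\ref{lem:local}, $|\partial_tu|\le C(|u|+\mu)\mu$. Therefore
\[
|u(0,x)-U(\lambda t_i,y_i)|\le C\Lambda^3\mu(\lambda t_i,x)+C\int_{-T}^{T}\big[(|u|+\mu)\mu\big](s,x)\,ds .
\]
Using (\ref{eq:L3}) to move each amplitude back to $x$, we get
\[
|H'(\lambda)|\le CT\sum_i\Big\langle\Lambda^{2n}\prod_jm(\lambda t_j,x)
\Big[\Lambda^3\mu(\lambda t_i,x)+\int_{-T}^T\big[(|u|+\mu)\mu\big](s,x)\,ds\Big]\Big\rangle .
\]
Apply H\"older's inequality, with the $n$ factors $m$ and one factor $\mu$ in $L^{n+2}$. At most $2n+3$ factors remain, each of the form $\Lambda$ or $T(|u|+\mu)$, and we put them in $L^r$. By stationarity the norms do not depend on time. This proves (\ref{eq:small}).

\section{Proof of the lower bound on the response function}
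\label{app:counter}

Choose units with $L=\Gamma=1$, so that $\nu,\gamma\le1$. The motion takes place in dimension $d=2$ for the planar state and $d=3$ for the helical one. We have $|K(x)|\le C(1+|x|)^{-a}$, with $a=1/2$ in the first case and any $a\in(0,1)$ in the second. Put $\theta=(2+a)/(1+a)$. Here $C$ and $c$ depend only on $K$ and $a$, while $C_0$ and $c_0$ are absolute. The first three steps prove
\begin{equation}\label{eq:mgf}
\E\,e^{\lambda|X_t|}\le\exp\big[\lceil t\rceil\,(C\lambda^\theta+C_0\nu\lambda^2)\big],\qquad\lambda\ge1 .
\end{equation}

\subsection{Large velocities in many cells}

For $y\in\mathbb Z^d$, let $S(y)$ be the maximum of $|v(s,x)|$ over $0\le s\le1$ and $|x-y|\le2$. The field is Gaussian and continuous, so $\E S(y)$ is finite. It does not depend on $y$.

For an integer $r\ge1$, put $l=\lceil r/4\rceil$. Let $E_r$ be the event that there are $l$ distinct integers $j\in[0,r)$ and lattice points $y_j$ with
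\[
\big||y_j|-j\big|\le2,\qquad S(y_j)\ge r/4 .
\]

Fix one choice of these integers and points. Then $l^{-1}\sum_jS(y_j)$ is the supremum of the centered Gaussian variables $l^{-1}\sum_j\hat n_j\cdot v(s_j,x_j)$, where the $\hat n_j$ are unit vectors, $s_j\in[0,1]$ and $|x_j-y_j|\le2$. Since $|x_i-x_j|\ge|i-j|-8$, their variances are at most
\[
Cl^{-2}\sum_{i,j}(1+|i-j|)^{-a}\le Cl^{-a}.
\]
The Borell--TIS inequality \cite{AT} states that an almost surely finite supremum of centered Gaussian variables, with variances at most $\varsigma^2$, exceeds its mean by $h$ with probability at most $e^{-h^2/2\varsigma^2}$. There are at most $2^r(Cr)^{dr}$ choices. Hence
\begin{equation}\label{eq:Er}
\Pr(E_r)\le Ce^{-cr^{2+a}} .
\end{equation}

\subsection{Displacement in unit time}

Fix a field $v\notin E_r$, and start the particle at a point $x$ of the unit cube centered at the origin. Let $T_j$ be the first time at which it is at distance $j$ from $x$. Suppose that $T_r\le1$. Then more than $r/2$ of the indices $j<r$ satisfy $T_{j+1}-T_j\le2/r$.

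For each such $j$, let $y_j$ be a lattice point nearest to $X_{T_j}$, so that $\big||y_j|-j\big|\le2$. The particle reaches distance one from $X_{T_j}$ by time $T_{j+1}$. Until it does, its drift is at most $S(y_j)$. So either $S(y_j)\ge r/4$, or the event
\[
\mathcal B_j=\Big\{\sup_{s\le\min(2/r,\;T_{j+1}-T_j)}\sqrt{2\nu}\,|W_{T_j+s}-W_{T_j}|\ge\tfrac12\Big\}
\]
occurs. The first alternative holds for fewer than $r/4$ indices, because $v\notin E_r$. Thus at least $l$ of the events $\mathcal B_j$ occur.

Each $\mathcal B_j$ is determined at time $T_{j+1}$. By the strong Markov property and the reflection principle, its probability given the past at time $T_j$ is at most $4d\,e^{-r/(32d\nu)}$. Summing over the sets of indices gives
\begin{equation}\label{eq:Br}
\Pr(T_r\le1\mid v)\le\mathbf 1_{E_r}+C_0^{\,r}e^{-c_0r^2/\nu}.
\end{equation}
The last term is absent when $\nu=0$.

\subsection{Long times}

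Let $H_j\ge0$ be functionals of the field on the time intervals $[j,j+1]$. We claim that
\begin{equation}\label{eq:chess}
\E\prod_jH_j\le\prod_j(\E H_j^8)^{1/8}.
\end{equation}
This is a checkerboard estimate of the type used in \cite{GRS}. The field is an Ornstein--Uhlenbeck process in time. By Nelson's hypercontractivity theorem \cite{Nelson}, its transition operator over unit time is a contraction from $L^2$ to $L^4$, because $e^{-2}\le1/3$.

Put $g_j=\E[H_jH_{j+2}H_{j+4}\cdots\mid v(j,\cdot)]$. The Markov property, H\"older's inequality and hypercontractivity give
\[
\|g_j\|_{L^2}\le\|H_j\|_{L^4}\,\|g_{j+2}\|_{L^2}.
\]
Iterating bounds the mean of a product over alternate intervals by the product of the $L^4$ norms. Applying the Cauchy--Schwarz inequality to the even and odd intervals gives (\ref{eq:chess}).

Now tile space by unit cubes centered at the points of $\mathbb Z^d$. At fixed $v$, consider a particle that is anywhere in the cube $z$ at time $j$. It visits the cube $z'$ by time $j+1$ with probability at most $H_j(z,z')$, defined as follows. With $r=\lfloor|z'-z|\rfloor-2$, it is the right-hand side of (\ref{eq:Br}) translated by $(j,z)$ if $r\ge1$, and it equals one otherwise.

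Sum over the cubes occupied at the times $1,\dots,\lceil t\rceil-1$ and $t$, and apply (\ref{eq:chess}) to each sequence of cubes. This gives
\[
\E\,e^{\lambda|X_t|}\le e^{\lambda}\Big[\sum_{z\in\mathbb Z^d}e^{\lambda|z|}\big(\E H_0(0,z)^8\big)^{1/8}\Big]^{\lceil t\rceil}.
\]
By (\ref{eq:Er}), for $r\ge1$ the norm in the sum is at most $Ce^{-cr^{2+a}}+C_0^{\,r}e^{-c_0r^2/\nu}$. Since $\lambda\ge1$ and $\nu\le1$, the sum is at most $\exp(C\lambda^\theta+C_0\nu\lambda^2)$. This proves (\ref{eq:mgf}).

\subsection{From displacements to wave-numbers}

The function $g(\zeta)=\E\exp(-i\zeta\,\hat p\cdot X_t)$ is entire, and $g(0)=1$. By (\ref{eq:mgf}) with $\lambda=3k$, it satisfies $|g|\le e^\Phi$ on the disc $|\zeta|\le3k$, where
\[
\Phi=\lceil t\rceil\,(Ck^\theta+C_0\nu k^2).
\]
Remove the segment $[k,2k]$ from the disc, and let $\varpi>0$ be the harmonic measure of this segment seen from the origin. By scaling, $\varpi$ is an absolute constant. Since $\log|g|$ is subharmonic, the two-constants theorem \cite{Ransford} gives
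\[
0=\log|g(0)|\le\varpi\,\log\max_{[k,2k]}|g|+(1-\varpi)\Phi .
\]
Hence $\max_{[k,2k]}|g|\ge e^{-\Phi/\varpi}$.

Finally, $\lceil t\rceil\le2\max(t,1)$, and the factor $e^{-\gamma t}\ge e^{-t}$ in (\ref{eq:resp}) is absorbed into $C_1$. We have $\theta=5/3$ for $a=1/2$, and $\theta$ decreases to $3/2$ as $a\to1$. Restoring the units proves Theorem~\ref{th:counter}.

\end{document}
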